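\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bsg}{\boldsymbol{g}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsell}{\boldsymbol{\ell}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bsv}{\boldsymbol{v}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\wor}{\mathrm{wor}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
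\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ucal}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\width}{width}
\allowdisplaybreaks

\title{Optimal tractability exponents for integration in subspaces of the Wiener algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We determine the information complexity of deterministic integration in two subspaces of the Wiener algebra over the $d$-dimensional unit cube, up to a factor $\varepsilon^{-o(1)}$ that does not depend on $d$. For the unweighted subspace introduced by Goda it is $d\,\varepsilon^{-2+o(1)}$, whereas the best previous upper bound was of order $d\,\varepsilon^{-3}$. In particular, this problem is not strongly polynomially tractable, which settles a question left open by Dick, Goda and Suzuki. For the subspace in which these authors proved strong polynomial tractability with exponent $3$, we show that the optimal exponent is $2$. Both upper bounds are attained by quasi-Monte Carlo rules made of sums of short arithmetic progressions along the paths of a tree. We also show that the randomized complexity in the whole Wiener algebra is of exact order $\varepsilon^{-1}$.
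\end{abstract}

\noindent{\small\textbf{AMS subject classifications:} 41A55, 42B05, 65D30, 65D32}

\section{Introduction}
\subsection{Integration and tractability}

We study how many function values are needed to approximate
\[ I_d(f)=\int_{[0,1)^d}f(\bsx)\rd\bsx \]
for all $f$ in the unit ball of a Banach space $F$ of real-valued functions.

A deterministic algorithm $Q$ evaluates $f$ at $n$ nodes, possibly chosen adaptively, and returns a function of the values it has seen. Its worst-case error is $e^{\wor}(F,Q)=\sup_{\|f\|\le1}|I_d(f)-Q(f)|$. The \emph{information complexity} $n^{\wor}(\varepsilon,d,F)$ is the least $n\in\NN$ for which this error can be made at most $\varepsilon$. By the theorem of Smolyak and Bakhvalov \cite[Theorem~4.7]{NW08}, the error does not increase if $Q$ is replaced by a suitable non-adaptive linear rule
\begin{equation}\label{eq:linear}
 Q(f)=\sum_{h=0}^{n-1}c_hf(\bsx_h),\qquad c_h\in\RR .
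\end{equation}
When every $c_h$ equals $1/n$, we speak of a quasi-Monte Carlo (QMC) rule. Repeated nodes are allowed.

A randomized algorithm is a random deterministic algorithm $Q_\omega$, whose number $n(f,\omega)$ of evaluations may vary. Its error is $\sup_{\|f\|\le1}\EE|I_d(f)-Q_\omega(f)|$, and its cardinality is $\sup_f\EE\,n(f,\omega)$. We write $n^{\ran}(\varepsilon,d,F)$ for the least $n\in\NN$ such that error $\varepsilon$ is possible with cardinality at most $n$.

In either setting, the problem is \emph{polynomially tractable} if the information complexity is at most $C\varepsilon^{-\alpha}d^{\alpha'}$ for all $\varepsilon\in(0,1)$ and $d\in\NN$. It is \emph{strongly polynomially tractable} if one can take $\alpha'=0$. By the optimal $\varepsilon$- and $d$-exponents we mean the infima of the admissible $\alpha$ and $\alpha'$.

\subsection{Subspaces of the Wiener algebra and known results}

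Put $\ee(\theta)=\re^{2\pi\ri\theta}$ and $\hat f(\bsk)=\int_{[0,1)^d}f(\bsx)\ee(-\bsk\cdot\bsx)\rd\bsx$. An even weight $r:\ZZ^d\to[1,\infty)$ defines the space
\[ F_{d,r}=\Big\{f\in C([0,1)^d)\ \Big|\ \|f\|:=\sum_{\bsk\in\ZZ^d}|\hat f(\bsk)|\,r(\bsk)<\infty\Big\}, \]
and $r\equiv1$ gives the Wiener algebra. For $\bsk\ne\bszero$, let $\supp(\bsk)=\{j\mid k_j\ne0\}$ and
\[ \kappa(\bsk)=\min_{j\in\supp(\bsk)}|k_j|,\qquad \width(\bsk)=\max\supp(\bsk)-\min\supp(\bsk)+1 . \]
Dick, Goda and Suzuki \cite{DGS25} considered the four weights
\begin{align*}
 r_1(\bsk)&=\max(1,\log\kappa(\bsk)), & r_2(\bsk)&=\max(\width(\bsk),\log\kappa(\bsk)),\\
 r_3(\bsk)&=\prod_{j=1}^d\max(1,\log|k_j|), & r_4(\bsk)&=\prod_{j=1}^d\max(1,|k_j|).
\end{align*}
All weights named in this paper take the value $1$ at $\bsk=\bszero$.

The subject starts with the work of Dick \cite{D14} on H\"older continuous functions in the Wiener algebra. Goda \cite{G23} introduced $F_{d,r_1}$, proved the bound $O(d^3\varepsilon^{-3})$ by means of unions of Korobov's $p$-sets, and asked whether the two exponents can be lowered. Chen and Jiang \cite{CJ24} obtained $O(d\,\varepsilon^{-3})$ by a probabilistic argument. This is the best upper bound for $F_{d,r_1}$ that we know of. See Krieg \cite{K24} for related results on sampling recovery.

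In \cite{DGS25} it is shown that the minimal deterministic error in the Wiener algebra is $1/2$ for every $n$. For the weights $r_2$, $r_3$ and $r_4$, that paper gives the upper bounds
\[ O\Big(\frac{\varepsilon^{-3}}{\log\varepsilon^{-1}}\Big),\qquad O\Big(\frac{d^3\varepsilon^{-3}}{\log(d\varepsilon^{-1})}\Big),\qquad O\big(d\,\varepsilon^{-2}\log(1+\varepsilon^{-1})\big), \]
respectively. It also proves $n^{\ran}(\varepsilon,d,F_{d,r_1})=O(\varepsilon^{-1})$. For subspaces with more slowly growing weights, Chen, Xu and Zhang \cite{CXZ24} obtained a randomized error of order $n^{-1}\log^2n$.

Less is known from below. The preprint \cite{G23b} gives the error bound $d/(2n^2)$ in $F_{d,r_1}$ for $n>2d$, and infers that strong polynomial tractability fails. However, this bound says something only when $\varepsilon<1/(8d)$, and it never forces more than $O(\varepsilon^{-1})$ nodes. The later paper \cite{DGS25} lists the question as open.

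\subsection{Summary of our results}

We treat $r_1$ and $r_2$ together through the weights
\[ \rho_W(\bsk)=\max\Big(1,\frac{\width(\bsk)}{W},\log\kappa(\bsk)\Big),\qquad W\in\NN . \]
On $\ZZ^d$ we have $\rho_d=r_1$ and $\rho_1=r_2$. Our main result combines Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,\varepsilon_0>0$ such that, for all $1\le W\le d$ and $0<\varepsilon\le\varepsilon_0$, with $L=\log\varepsilon^{-1}$,
\[ c\,\frac{W}{\varepsilon^2L^2}\ \le\ n^{\wor}(\varepsilon,d,F_{d,\rho_W})\ \le\ \frac{W}{\varepsilon^2}\exp\big(C\sqrt{L\log L}\big). \]
The upper bound is attained by a QMC rule.
\end{theorem}

The consequences of this theorem, and our other results, are as follows.

\begin{enumerate}
\item (Theorem~\ref{thm:main} with $W=d$) The complexity in $F_{d,r_1}$ is $d\,\varepsilon^{-2+o(1)}$, uniformly in $d$. The optimal $\varepsilon$-exponent is $2$, the optimal $d$-exponent is $1$, and strong polynomial tractability fails.
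\item (Theorem~\ref{thm:main} with $W=1$) The complexity in $F_{d,r_2}$ is $\varepsilon^{-2+o(1)}$, uniformly in $d$. The optimal exponent of strong polynomial tractability is therefore $2$.
\item (Theorems~\ref{thm:lower} and~\ref{thm:product}) In $F_{d,r_3}$ and $F_{d,r_4}$, $\lceil28\,d\,\varepsilon^{-2}\rceil$ nodes suffice. This is optimal up to a factor $O(\log\varepsilon^{-1})$ when $\varepsilon\le1/8$ and $d\ge2\log_2\varepsilon^{-1}$.
\item (Theorem~\ref{thm:ran}) The randomized bound $O(\varepsilon^{-1})$ holds in the whole Wiener algebra, with no weight, and is sharp there. The exponent $1$ is also optimal for $F_{d,r_1}$ and $F_{d,r_2}$.
\end{enumerate}

The main contribution is the upper bound in Theorem~\ref{thm:main}. The lower bound is an application of a rank argument of Alon \cite{A09}, and items 3 and 4 are short complements. Unlike the rules in \cite{G23}, ours are not explicit, since two of their ingredients are chosen by the probabilistic method. Our constants are large, and we do not know whether the factor $\exp(C\sqrt{L\log L})$ can be replaced by a power of $L$.

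Throughout, $[n]=\{1,\ldots,n\}$, $\ZZ_n=\ZZ/n\ZZ$, and $\{\cdot\}$ is the componentwise fractional part. To a rule \eqref{eq:linear} we associate the exponential sums
\[ S(\bsk)=\sum_{h=0}^{n-1}c_h\,\ee(\bsk\cdot\bsx_h). \]
If $S(\bszero)=1$, then expanding $f\in F_{d,r}$ in its Fourier series gives
\begin{equation}\label{eq:error}
 |I_d(f)-Q(f)|\le\sum_{\bsk\ne\bszero}|\hat f(\bsk)|\,|S(\bsk)|\le\|f\|\sup_{\bsk\ne\bszero}\frac{|S(\bsk)|}{r(\bsk)} .
\end{equation}

\section{Lower bound}\label{sec:lower}

The bounds in this section apply to all deterministic algorithms.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] For $1\le W\le d$ and $0<\varepsilon\le1/200$,
\[ n^{\wor}(\varepsilon,d,F_{d,\rho_W})\ge\frac{W}{324\,\varepsilon^2\log^2\varepsilon^{-1}} . \]
\item[(ii)] Let $r\in\{r_1,r_3,r_4\}$. For $0<\varepsilon\le1/8$ and $d\ge2\log_2\varepsilon^{-1}$,
\[ n^{\wor}(\varepsilon,d,F_{d,r})\ge\frac{d}{144\,\varepsilon^2\log_2\varepsilon^{-1}} . \]
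\item[(iii)] Let $r\in\{r_1,r_3,r_4\}$. For each $\varepsilon\in(0,1/2)$ there is $c_\varepsilon>0$ with $n^{\wor}(\varepsilon,d,F_{d,r})\ge c_\varepsilon d$ for all $d$.
\end{enumerate}
\end{theorem}

The range of $\varepsilon$ in (iii) cannot be enlarged, because the rule $f(\bszero)/2$ has error at most $1/2$, see \cite{DGS25}. The next lemma adapts Alon's bound for the rank of perturbed identity matrices \cite{A09}, which is also used there to bound the size of small-bias sample spaces.

\begin{lemma}\label{lem:rank}
Let $r(\bszero)=1$, and let $\Kcal\subset\ZZ^d$ be a finite set with $r(\bsk-\bsell)\le B$ for all distinct $\bsk,\bsell\in\Kcal$. Let $\varepsilon,\eta\in(0,1)$ and $t\in\NN$ satisfy $\eta\ge\varepsilon B/(1-\varepsilon)$ and $|\Kcal|\ge\eta^{-2t}$. Then $n=n^{\wor}(\varepsilon,d,F_{d,r})$ satisfies
\begin{equation}\label{eq:rank}
 n\ge\frac{t\log\eta^{-1}-\log2}{\log(1-\eta)^{-1}},\qquad\text{and}\qquad n\ge\frac{t}{9\eta^2}\quad\text{if }\eta\le\frac14 .
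\end{equation}
\end{lemma}

\begin{proof}
We may assume $n<\infty$. Take a rule \eqref{eq:linear} with error at most $\varepsilon$. The integrand $1$ shows that $S(\bszero)\ge1-\varepsilon$. For $\bsk\ne\bszero$, the functions $\cos(2\pi\bsk\cdot\bsx+\vartheta)$, $\vartheta\in\RR$, have integral $0$ and norm $r(\bsk)$, so $|S(\bsk)|\le\varepsilon r(\bsk)$. Hence the Hermitian matrix
\[ A=\Big(\big(S(\bsk-\bsell)/S(\bszero)\big)^t\Big)_{\bsk,\bsell\in\Kcal} \]
has unit diagonal, and its other entries have modulus at most $\eta^t$.

Expanding $S(\bsk-\bsell)^t$ by the multinomial theorem writes $A$ as a sum of $\binom{n+t-1}{t}$ matrices of rank at most one. The Cauchy--Schwarz inequality for the eigenvalues gives $(\operatorname{tr}A)^2\le\operatorname{rank}(A)\operatorname{tr}(A^2)$. Since $\operatorname{tr}(A^2)\le|\Kcal|+|\Kcal|^2\eta^{2t}\le2|\Kcal|^2\eta^{2t}$, we obtain
\[ \binom{n+t-1}{t}\ge\frac{\eta^{-2t}}{2} . \]
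The binomial series gives $\binom{n+t-1}{t}\eta^t\le(1-\eta)^{-n}$, and the first bound follows. The inequality $\binom{n+t-1}{t}\le(\re(n+t)/t)^t$ gives $n/t\ge1/(2\re\eta^2)-1$, which is at least $1/(9\eta^2)$ for $\eta\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), take $\Kcal=\{0,\ldots,\lceil\varepsilon^{-2}\rceil-1\}^W\times\{0\}^{d-W}$, $B=3\log\varepsilon^{-1}$, $\eta=2\varepsilon B$ and $t=W$. Then $\varepsilon\le\eta\le1/4$ and $|\Kcal|\ge\varepsilon^{-2t}\ge\eta^{-2t}$, so the second bound in \eqref{eq:rank} applies.

The weights in (ii) and (iii) equal $1$ on $\{-1,0,1\}^d$, so we take $\Kcal=\{0,1\}^d$ and $B=1$. For (ii), use the second bound with $\eta=2\varepsilon$ and $t=\lfloor d/(2\log_2\varepsilon^{-1})\rfloor\ge d/(4\log_2\varepsilon^{-1})$. For (iii), use the first bound with $\eta=\varepsilon/(1-\varepsilon)<1$ and $t=\lfloor d/(2\log_2\eta^{-1})\rfloor$. This proves the claim for large $d$, and $n\ge1$ covers the remaining $d$.
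\end{proof}

\begin{remark}
The unweighted space with $r(\bsk)=\max(|\supp(\bsk)|,\log\kappa(\bsk))$ was proposed in \cite{G23b} as a candidate for strong polynomial tractability. Let $\Kcal$ consist of the $d$ unit vectors, and put $B=2$, $\varepsilon=1/16$ and $\eta=1/4$. Lemma~\ref{lem:rank} then gives $n\ge\lfloor\log_{16}d\rfloor$, so this property fails there too.
\end{remark}

\section{(Strong) Tractability in the deterministic setting}\label{sec:det}

\subsection{Numerical integration in $F_{d,r_1}$ and $F_{d,r_2}$}

The goal of this subsection is the upper bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
There are absolute constants $C,\varepsilon_0>0$ with the following property. Let $d,W\in\NN$, $r\ge\rho_W$, $0<\varepsilon\le\varepsilon_0$ and $L=\log\varepsilon^{-1}$. Then some QMC rule with at most
\[ W\varepsilon^{-2}\exp\big(C\sqrt{L\log L}\big) \]
nodes has worst-case error at most $\varepsilon$ in $F_{d,r}$.
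\end{theorem}

The exponent $3$ in \cite{G23,DGS25} comes from using about $\varepsilon^{-1}$ primes, each of which has its own point set of size about $\varepsilon^{-2}$. We keep from \cite{G23}, and the earlier work \cite{KKNU19}, the observation that at most $\log\kappa(\bsk)$ large primes can divide $\bsk$. However, no single prime will be asked to supply all of the cancellation.

Instead, we attach an additive map $\theta_a:\ZZ^d\to\RR/\ZZ$ to each vertex $a$ of a forest of $W$ trees of depth $J$. If $\theta_a(\bsk)\ne0$, the vertex reduces $S(\bsk)$ by a factor of about $D$, at the price of about $D^2$ times as many nodes. These factors multiply along a path, and we take $D^J\approx\varepsilon^{-1}$. A vertex with $\theta_a(\bsk)=0$ adds only about $\varepsilon/W$ to $|S(\bsk)|$, whatever its depth. A second tree, made of primes, keeps the number of such vertices below $O(W(1+\log\kappa(\bsk)))$. Finally, to handle $d>W$, we split the coordinates into blocks of length $W$ and relabel the blocks by cyclic shifts that follow a Gray code.

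Multiplying exponential sums by adding point sets is a standard device for small-bias sets, see for example \cite{T17}. Iterating over several sets of primes occurs in \cite{AIKPS90}, and relabelling blocks of coordinates is in the spirit of Latin supercube sampling \cite{O98}. We use no results from these papers.

Fix integers $\nu\ge1$ and $J\ge2$, and put
\begin{equation}\label{eq:param}
 D=2^\nu,\qquad \tau=2\nu J,\qquad X=2^\tau=D^{2J},\qquad P=D^J,\qquad G=6\tau^2D,\qquad \beta=\frac{3\nu}{D}.
\end{equation}
We assume that
\begin{equation}\label{eq:assume}
 6\tau^2\le D .
\end{equation}
This forces $\nu\ge15$. Consequently $G^{-1}\le D^{-1}\le\beta<1$, $G^J\le X$ and $2+\log D\le\nu$. Write
\[ \Delta(\theta)=\bigg|\frac1D\sum_{h=0}^{D-1}\ee(h\theta)\bigg| . \]
The first lemma provides the cancellation at a single vertex.

\begin{lemma}\label{lem:mult}
Let $q>1$ be an integer with $\log q\le6\tau^2$ and with no prime factor below $D$. There are integers $\zeta_1,\ldots,\zeta_G$ such that
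\[ \frac1G\sum_{g=1}^G\Delta(\zeta_g\theta)\le\beta\qquad\text{for all }\theta\in q^{-1}\ZZ\setminus\ZZ . \]
\end{lemma}

\begin{proof}
Draw the $\zeta_g$ independently and uniformly modulo $q$, and fix $\theta$. The order $q'$ of $\theta$ in $\RR/\ZZ$ divides $q$ and exceeds $1$, so $q'\ge D$. Each $\zeta_g\theta$ is uniform on the subgroup of order $q'$. On $(0,1/2]$ the even function $\Delta$ is bounded by the non-increasing function $\min(1,1/(2Dx))$. Therefore
\[ \EE\,\Delta(\zeta_g\theta)\le\frac1{q'}+2\int_0^{1/2}\min\Big(1,\frac1{2Dx}\Big)\rd x\le\frac{2+\log D}{D}\le\frac\beta3 . \]
Since $\re^x\le1+2x$ on $[0,1]$, we get $\EE\exp(\sum_g\Delta(\zeta_g\theta))\le\exp(2G\beta/3)$. By Markov's inequality, the desired bound fails for $\theta$ with probability at most $\exp(-G\beta/3)=\exp(-6\tau^2\nu)\le1/q$. There are only $q-1$ values of $\theta$ modulo $1$.
\end{proof}

For $m\in\ZZ$, write $m\bmod P=m_1+m_2D+\cdots+m_JD^{J-1}$ with digits $0\le m_t<D$, and put $m_{J+1}=0$. The modular Gray code of $m$ is $\gamma(m)=(\gamma_1(m),\ldots,\gamma_J(m))\in\ZZ_D^J$, where $\gamma_t(m)=m_t-m_{t+1}\bmod D$.

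\begin{lemma}\label{lem:gray}
The map $\gamma$ is injective on $\ZZ_P$. For $0\le i\le J$, on any $D^i$ consecutive integers, at most one of the functions $\gamma_{i+1},\ldots,\gamma_J$ is not constant.
\end{lemma}

\begin{proof}
The digits $m_J,m_{J-1},\ldots,m_1$ can be recovered from $\gamma(m)$ one after another, which proves injectivity. Let $t$ be the first index with $m_t\ne0$, and let $t=J$ if $P\mid m$. Passing from $m-1$ to $m$ adds $1$ modulo $D$ to the first $t$ digits and leaves the others unchanged. Thus only $\gamma_t$ changes. If $t>i$, then $D^i\mid m$, and this happens at most once among $D^i$ consecutive integers.
\end{proof}

Let $\Xi=\ZZ_D^{J+1}$. For $m\in\ZZ_P$ define a homomorphism $\lambda_m:\Xi\to\ZZ_D$ by
\[ \lambda_m(\xi)=h_0+\sum_{t=1}^J\gamma_t(m)h_t,\qquad \xi=(h_0,h_1,\ldots,h_J). \]
By Lemma~\ref{lem:gray}, these $P$ homomorphisms are distinct. The next lemma deals with one prime. The important feature is that its bound does not depend on the number of non-zero blocks.

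\begin{lemma}\label{lem:prime}
Let $p\ge X^3$ be a prime. There are vectors $\bsu_{a,m,s}\in\FF_p^W$, for $a\in[WX]$, $m\in\ZZ_P$ and $s\in\ZZ_D$, such that every non-zero $\bsk=(\bsk_m)_{m\in\ZZ_P}\in(\FF_p^W)^P$ satisfies
\[ \frac1{|\Xi|}\,\#\Big\{(a,\xi)\in[WX]\times\Xi\ \Big|\ \sum_{m\in\ZZ_P}\bsk_m\cdot\bsu_{a,m,\lambda_m(\xi)}=0\Big\}\le3W . \]
\end{lemma}

\begin{proof}
Draw all the vectors independently and uniformly. Fix $\bsk$, and put $\Mcal=\{m\mid\bsk_m\ne\bszero\}$ and $\sigma=|\Mcal|$. The values $\bsk_m\cdot\bsu_{a,m,s}$ with $m\in\Mcal$ are independent and uniform on $\FF_p$. For each $a$, the sum in the statement is obtained by inserting these values into the linear form
\[ \ell_\xi(y)=\sum_{m\in\Mcal}y_{m,\lambda_m(\xi)},\qquad y\in\FF_p^{\Mcal\times\ZZ_D}. \]

We claim that the forms $\ell_\xi$, $\xi\in\Xi$, have rank at least $\sigma$. Rank does not change under field extension. Since $p\nmid D$, some extension of $\FF_p$ contains an element $z$ of multiplicative order $D$. The substitution $y_{m,s}=z^sy_m$ turns our forms into forms in $(y_m)_{m\in\Mcal}$ with coefficient matrix $(z^{\lambda_m(\xi)})_{\xi\in\Xi,\,m\in\Mcal}$. Its $\sigma$ columns are distinct characters of $\Xi$, hence linearly independent. This proves the claim.

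Choose $\Ical\subseteq\Xi$, depending only on $\Mcal$, such that $|\Ical|=\sigma$ and the forms $\ell_\xi$, $\xi\in\Ical$, are linearly independent. For $\xi'\in\Xi$, the permutation of variables $y_{m,s}\mapsto y_{m,s+\lambda_m(\xi')}$ sends every $\ell_\xi$ to $\ell_{\xi+\xi'}$. Thus the forms indexed by $\Ical+\xi'$ are also linearly independent.

Let $Y(\bsk,\xi')$ be the number of pairs $(a,\xi)\in[WX]\times(\Ical+\xi')$ for which the sum in the statement vanishes. By what we have shown, it is binomially distributed with parameters $WX\sigma$ and $1/p$. Therefore
\[ \Pr\big[Y(\bsk,\xi')\ge3W\sigma\big]\le\binom{WX\sigma}{3W\sigma}p^{-3W\sigma}\le\Big(\frac Xp\Big)^{3W\sigma}. \]
At most $P^\sigma p^{W\sigma}\le(Xp)^{W\sigma}$ vectors $\bsk$ have exactly $\sigma$ non-zero blocks, and there are $D^{J+1}\le X^{W\sigma}$ choices of $\xi'$. The probability that one of these events occurs is thus at most
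\[ \sum_{\sigma\ge1}\Big(\frac{X^5}{p^2}\Big)^{W\sigma}\le\sum_{\sigma\ge1}X^{-\sigma}<1 . \]
Fix an outcome for which none occurs. Every $\xi\in\Xi$ lies in exactly $\sigma$ of the translates $\Ical+\xi'$. Hence the number of pairs in the statement equals $\sigma^{-1}\sum_{\xi'\in\Xi}Y(\bsk,\xi')$, which is at most $3W|\Xi|$.
\end{proof}

Lemma~\ref{lem:prime} says nothing about an integer vector that is divisible by $p$. A tree of primes covers all integer vectors at once, while each index $a$ uses only $\tau+1$ primes.

\begin{corollary}\label{cor:tree}
There are integers $q_a$, $a\in[WX]$, that satisfy the hypotheses of Lemma~\ref{lem:mult}, and vectors $\bsv_{a,m,s}\in q_a^{-1}\ZZ^W$, with the following property. For $\bsk=(\bsk_m)_{m\in\ZZ_P}\in(\ZZ^W)^P$ put
\[ \theta_a(\bsk,\xi)=\sum_{m\in\ZZ_P}\bsk_m\cdot\bsv_{a,m,\lambda_m(\xi)}\in q_a^{-1}\ZZ . \]
Then every $\bsk\ne\bszero$ satisfies
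\[ \frac1{|\Xi|}\,\#\big\{(a,\xi)\in[WX]\times\Xi\ \big|\ \theta_a(\bsk,\xi)\in\ZZ\big\}\le3W\big(1+\log\kappa(\bsk)\big). \]
\end{corollary}

\begin{proof}
For $x\ge21$, the interval $(x,2x]$ contains more than $3x/(5\log x)$ primes \cite[Corollary~3]{RS62}. In particular, $(X^3,2X^3]$ contains at least $2X$ primes. Label the $2X-1$ vertices of the complete binary tree with $X=2^\tau$ leaves by distinct primes from this interval. Assign $W$ indices $a$ to each leaf, and let $q_a$ be the product of the primes on the path from the root to the leaf of $a$. Then $\log q_a\le(\tau+1)(3\tau+1)\log2\le6\tau^2$.

For each label $p$, let $\bsu^{(p)}_{a,m,s}\in\{0,\ldots,p-1\}^W$ represent the vectors from Lemma~\ref{lem:prime}, and define
\[ \bsv_{a,m,s}=\sum_{p\mid q_a}\frac{\bsu^{(p)}_{a,m,s}}{p} . \]
The primes are distinct, so $\theta_a(\bsk,\xi)\in\ZZ$ implies
\begin{equation}\label{eq:vanish}
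 \sum_m\bsk_m\cdot\bsu^{(p)}_{a,m,\lambda_m(\xi)}\equiv0\pmod p\qquad\text{for every prime }p\mid q_a .
\end{equation}

Let $\Dcal$ be the set of vertices whose label divides all components of $\bsk$. The product of these labels divides $\kappa(\bsk)$, so $|\Dcal|\le\frac12\log\kappa(\bsk)$. Suppose that $\Dcal$ consists of $n_1$ leaves and $n_2$ other vertices. At most $Wn_1$ indices $a$ have their whole path in $\Dcal$, and together they contribute at most $Wn_1$ to the average in the statement.

We group the remaining indices by the first vertex on their path that is not in $\Dcal$. This vertex is the root or a child of a vertex in $\Dcal$, so there are at most $1+2n_2$ groups. Its label $p$ does not divide $\bsk$. By \eqref{eq:vanish} and Lemma~\ref{lem:prime}, each group contributes at most $3W$. The total is at most $Wn_1+3W(1+2n_2)\le3W(1+2|\Dcal|)$.
\end{proof}

We can now define the point set. Let $\Gamma=[W]\times[G]^J$. For $\bsg=(g_0,g_1,\ldots,g_J)\in\Gamma$ and $1\le t\le J$, call the initial segment
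\[ a_t=a_t(\bsg)=(g_0,\ldots,g_{t-1}) \]
a \emph{vertex of level $t$}. There are $WG^{t-1}$ vertices of level $t$, and at most $WG^J\le WX$ vertices in all. We identify them with distinct indices $a\in[WX]$ from Corollary~\ref{cor:tree}. For each vertex $a$, let $\zeta_{a,1},\ldots,\zeta_{a,G}$ be the integers given by Lemma~\ref{lem:mult} for $q=q_a$.

Divide the coordinates into consecutive blocks of length $W$, numbered $m=0,1,2,\ldots$. If $W\nmid d$, fill the last block with dummy coordinates, on which all frequencies vanish and which are deleted from the nodes. For $\bsg\in\Gamma$ and $\xi=(h_0,\ldots,h_J)\in\Xi$, with representatives $0\le h_t<D$, let $\bsx(\bsg,\xi)$ be the point whose $m$-th block is
\begin{equation}\label{eq:nodes}
 \bigg\{\sum_{t=1}^Jh_t\,\zeta_{a_t,g_t}\,\bsv_{a_t,m,\lambda_m(\xi)}\bigg\}\in[0,1)^W .
\end{equation}
Here $m$ is read modulo $P$. The resulting QMC rule has
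\begin{equation}\label{eq:count}
 n=|\Gamma|\,|\Xi|=WG^JD^{J+1}
\end{equation}
nodes.

\begin{lemma}\label{lem:expsum}
The QMC rule with the nodes \eqref{eq:nodes} satisfies
\[ |S(\bsk)|\le9\,\beta^{J-2}\rho_W(\bsk)\qquad\text{for all }\bsk\in\ZZ^d\setminus\{\bszero\}. \]
\end{lemma}

\begin{proof}
Let $\Mcal$ be the shortest interval of block numbers that contains all non-zero blocks of $\bsk$, and let $b=|\Mcal|$. Then
\begin{equation}\label{eq:b}
 b\le\width(\bsk)/W+2\le3\rho_W(\bsk).
\end{equation}
If $b>P$, then $|S(\bsk)|\le1\le bD^{-J}\le3\beta^J\rho_W(\bsk)$, and we are done. So assume $b\le P$. The elements of $\Mcal$ are then distinct modulo $P$. We may thus regard $\bsk$ as a non-zero element of $(\ZZ^W)^P$, with the same value of $\kappa(\bsk)$. Writing $\EE_{\bsg}$ and $\EE_\xi$ for the averages over $\Gamma$ and $\Xi$, we have
\begin{equation}\label{eq:S}
 S(\bsk)=\EE_{\bsg}\,\EE_\xi\ \ee\bigg(\sum_{t=1}^Jh_t\,\zeta_{a_t,g_t}\,\theta_{a_t}(\bsk,\xi)\bigg).
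\end{equation}

We first sum over most of the variables $h_t$. Let $i\in\{0,\ldots,J\}$ be minimal with $D^i\ge b$, and put
\[ \Ucal=\{t\mid i<t\le J,\ \gamma_t\text{ is constant on }\Mcal\}. \]
By Lemma~\ref{lem:gray}, $\Ucal$ omits at most one element of $\{i+1,\ldots,J\}$. For $t\in\Ucal$, let $\gamma_t^*$ be the value of $\gamma_t$ on $\Mcal$. Replace the variable $h_0$ by
\[ h_0'=h_0+\sum_{t\in\Ucal}\gamma_t^*h_t\in\ZZ_D . \]
This is a bijective change of variables on $\Xi$. For $m\in\Mcal$ we have
\[ \lambda_m(\xi)=h_0'+\sum_{t\in[J]\setminus\Ucal}\gamma_t(m)h_t . \]
In the new variables, therefore, no $\theta_a(\bsk,\xi)$ depends on any $h_t$ with $t\in\Ucal$. Averaging \eqref{eq:S} over these $h_t$ first, and then taking absolute values, gives
\begin{equation}\label{eq:product}
 |S(\bsk)|\le\EE_\xi\,\EE_{\bsg}\prod_{t\in\Ucal}\Delta_t,\qquad\text{where }\Delta_t=\Delta\big(\zeta_{a_t,g_t}\theta_{a_t}(\bsk,\xi)\big)\in[0,1].
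\end{equation}

Next we fix $\xi$ and average over $\bsg$. Call a vertex $a$ \emph{bad} if $\theta_a(\bsk,\xi)\in\ZZ$, and let $N_t(\xi)$ be the number of bad vertices of level $t$. With $\II$ denoting an indicator function, put $\Delta_t'=\Delta_t\,\II(a_t\text{ is not bad})$. By considering the largest $t\in\Ucal$ for which $a_t$ is bad, if there is one, we see that
\[ \prod_{t\in\Ucal}\Delta_t\le\prod_{t\in\Ucal}\Delta_t'+\sum_{t\in\Ucal}\II(a_t\text{ is bad})\prod_{\substack{t'\in\Ucal\\ t'>t}}\Delta_{t'}' . \]
The quantity $\Delta_t'$ depends only on $g_0,\ldots,g_t$. By Lemma~\ref{lem:mult}, its average over $g_t$ is at most $\beta$, whatever $g_0,\ldots,g_{t-1}$ are. We average successively over $g_J,g_{J-1},\ldots,g_0$. Since $|\Ucal|\ge J-i-1$, and at least $J-t-1$ elements of $\Ucal$ exceed any given $t\in\Ucal$, we obtain
\[ \EE_{\bsg}\prod_{t\in\Ucal}\Delta_t\le\beta^{J-i-1}+\sum_{t\in\Ucal}\frac{N_t(\xi)}{WG^{t-1}}\,\beta^{J-t-1}\le\beta^{J-i-1}+\frac{\beta^{J-2}}{W}\sum_{t=1}^JN_t(\xi). \]
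The last step uses $G^{-1}\le\beta$.

Finally, $\beta^{1-i}\le b$. This is clear for $i=0$, and for $i\ge1$ we have $\beta^{1-i}\le D^{i-1}<b$. Inserting these bounds into \eqref{eq:product}, and using Corollary~\ref{cor:tree} and \eqref{eq:b}, we conclude that
\[ |S(\bsk)|\le\beta^{J-2}\big(b+3+3\log\kappa(\bsk)\big)\le9\,\beta^{J-2}\rho_W(\bsk). \qedhere \]
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
All implied constants below are absolute, and $L$ is sufficiently large. Take $\nu=\lceil\sqrt{L\log L}\rceil$, which determines $D$ and $\beta$. Then $\log\beta^{-1}=\nu\log2-\log(3\nu)\ge\nu/2$. Let $J$ be the least integer with $9\beta^{J-2}\le\varepsilon$. We have $J\ge3$ and $\beta^{-(J-3)}<9/\varepsilon$, so
\[ J=O(L/\nu)=O\big(\sqrt{L/\log L}\big),\qquad \tau=2\nu J=O(L). \]
In particular, \eqref{eq:assume} holds. By \eqref{eq:error} and Lemma~\ref{lem:expsum}, the rule with the nodes \eqref{eq:nodes} has error at most $\varepsilon$ in $F_{d,r}$.

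Moreover, $\beta^{-2J}\le81\beta^{-6}\varepsilon^{-2}\le D^6\varepsilon^{-2}$. By \eqref{eq:param} and \eqref{eq:count}, the number of nodes is
\[ n=WD\,(6\tau^2D^2)^J=WD\,(54\nu^2\tau^2)^J\beta^{-2J}\le W\varepsilon^{-2}\,D^7\,(54\nu^2\tau^2)^J . \]
The logarithm of $D^7(54\nu^2\tau^2)^J$ is $O(\nu+J\log L)=O(\sqrt{L\log L})$, as required.
\end{proof}

\subsection{Numerical integration in $F_{d,r_3}$ and $F_{d,r_4}$}

The difficulty with $r_1$ and $r_2$ is that infinitely many frequencies have weight $O(1)$. If the weight grows with $\|\bsk\|_\infty$, independent random nodes are enough. The following argument is the Hoeffding argument of \cite{DGS25}, with a union bound taken shell by shell.

\begin{theorem}\label{thm:product}
Suppose that $r(\bsk)^2\ge\max(1,\log\|\bsk\|_\infty)$ for all $\bsk\ne\bszero$, as is the case for $r_3$ and $r_4$. Then, for all $d\in\NN$ and $\varepsilon\in(0,1)$,
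\[ n^{\wor}(\varepsilon,d,F_{d,r})\le\lceil28\,d\,\varepsilon^{-2}\rceil . \]
\end{theorem}

\begin{proof}
Take the QMC rule with $n=\lceil28d\varepsilon^{-2}\rceil$ independent uniform nodes, and put $l_s=\max(1,\log s)$. Let $\|\bsk\|_\infty=s\ge1$. Hoeffding's inequality, applied to the real and imaginary parts of $S(\bsk)$, gives
\[ \Pr\big[|S(\bsk)|>\varepsilon r(\bsk)\big]\le4\exp(-n\varepsilon^2l_s/4)\le4\exp(-7dl_s). \]
There are at most $(3s)^d\le\exp(2.1\,dl_s)$ such frequencies. Since $4\sum_{s\ge1}\exp(-4.9\,l_s)<1$, with positive probability $|S(\bsk)|\le\varepsilon r(\bsk)$ for all $\bsk\ne\bszero$. Now apply \eqref{eq:error}.
\end{proof}

\section{Strong tractability in the randomized setting}\label{sec:ran}

We end by showing that randomized algorithms need no Fourier weight.

\begin{theorem}\label{thm:ran}
Let $d\in\NN$ and $\varepsilon\in(0,1)$. For every weight $r\ge1$,
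\[ n^{\ran}(\varepsilon,d,F_{d,r})\le2\lceil\varepsilon^{-1}\rceil-1 . \]
Conversely, $n^{\ran}(\varepsilon,d,F_{d,r})\ge1/(8\varepsilon)$ for $r\equiv1$. For $r\in\{r_1,r_2\}$ we have $n^{\ran}(\varepsilon,d,F_{d,r})\ge c\,\varepsilon^{-1}/\log(2/\varepsilon)$ with an absolute constant $c>0$.
\end{theorem}

The algorithm is a random arithmetic progression with Fej\'er weights. Weighted progressions go back to Haselgrove \cite{H61}, and random progressions with Gaussian weights are the basis of \cite{CXZ24}. For the lower bound we use the classical bump function method of Bakhvalov \cite{B59}.

\begin{proof}[Proof of Theorem~\ref{thm:ran}]
Let $N=\lceil\varepsilon^{-1}\rceil$, draw $\bsz$ uniformly from $[0,1)^d$, and set
\[ Q_{\bsz}(f)=\sum_{|h|<N}\frac{N-|h|}{N^2}\,f(\{h\bsz\}). \]
This rule has $2N-1$ nodes, and its exponential sums are $S(\bsk)=|N^{-1}\sum_{h=0}^{N-1}\ee(h\bsk\cdot\bsz)|^2$. Thus $S(\bszero)=1$. For $\bsk\ne\bszero$, the number $\bsk\cdot\bsz$ is uniform modulo $1$, so $\EE|S(\bsk)|=1/N$. The first inequality in \eqref{eq:error} gives $\EE|I_d(f)-Q_{\bsz}(f)|\le\|f\|/N$.

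For the lower bounds, consider an algorithm with cardinality at most $n$ and error at most $\varepsilon$. Put $\delta=1/(4n)$, and let $\varphi$ be the $1$-periodic function that equals $\max(0,1-|x|/\delta)$ on $[-1/2,1/2]$. Then
\[ \hat\varphi(0)=\delta,\qquad \hat\varphi(k)=\frac{\sin^2(\pi k\delta)}{\pi^2k^2\delta}\ge0\quad(k\ne0),\qquad \sum_{k\in\ZZ}\hat\varphi(k)=\varphi(0)=1 . \]
The functions $\varphi(x_1-i/(2n))$, $i\in[2n]$, have a common norm $B$, and at each point at most one of them is non-zero. If $r\equiv1$, then $B=1$. If $r\in\{r_1,r_2\}$, then
\[ B\le1+\log\frac1\delta+\sum_{|k|>1/\delta}\frac{\log(\delta|k|)}{\pi^2k^2\delta}=O(\log(4n)). \]

Let $f_i(\bsx)=\varphi(x_1-i/(2n))/B$, and fix $\omega$. At least $2n-n(0,\omega)$ of the $f_i$ vanish at all nodes that $Q_\omega$ uses for the zero function. For these $i$ we have $Q_\omega(f_i)=Q_\omega(-f_i)$. Therefore
\[ \sum_{i=1}^{2n}\sum_{\pm}|I_d(\pm f_i)-Q_\omega(\pm f_i)|\ge\frac{2\delta}{B}\big(2n-n(0,\omega)\big). \]
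Taking expectations gives $4n\varepsilon\ge2n\delta/B$, that is, $nB\ge1/(8\varepsilon)$. Both lower bounds follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIKPS90}
M.~Ajtai, H.~Iwaniec, J.~Koml\'os, J.~Pintz, and E.~Szemer\'edi.
\newblock Construction of a thin set with small Fourier coefficients.
\newblock {\em Bull. London Math. Soc.}, 22(6):583--590, 1990.

\bibitem{A09}
N.~Alon.
\newblock Perturbed identity matrices have high rank: proof and applications.
\newblock {\em Combin. Probab. Comput.}, 18(1--2):3--15, 2009.

\bibitem{B59}
N.~S. Bakhvalov.
\newblock On the approximate calculation of multiple integrals.
\newblock {\em J. Complexity}, 31(4):502--516, 2015. Translation of the Russian original of 1959.

\bibitem{CJ24}
L.~Chen and H.~Jiang.
\newblock On the information complexity for integration in subspaces of the Wiener algebra.
\newblock {\em J. Complexity}, 81:101819, 2024.

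\bibitem{CXZ24}
L.~Chen, M.~Xu, and H.~Zhang.
\newblock A random integration algorithm for high-dimensional function spaces.
\newblock arXiv:2406.16627, 2024.

\bibitem{D14}
J.~Dick.
\newblock Numerical integration of H\"older continuous, absolutely convergent Fourier, Fourier cosine, and Walsh series.
\newblock {\em J. Approx. Theory}, 183:14--30, 2014.

\bibitem{DGS25}
J.~Dick, T.~Goda, and K.~Suzuki.
\newblock Tractability results for integration in subspaces of the Wiener algebra.
\newblock {\em J. Complexity}, 90:101948, 2025. arXiv:2410.09060.

\bibitem{G23}
T.~Goda.
\newblock Polynomial tractability for integration in an unweighted function space with absolutely convergent Fourier series.
\newblock {\em Proc. Amer. Math. Soc.}, 151(9):3925--3933, 2023.

\bibitem{G23b}
T.~Goda.
\newblock Strong tractability for multivariate integration in a subspace of the Wiener algebra.
\newblock arXiv:2306.01541, 2023.

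\bibitem{H61}
C.~B. Haselgrove.
\newblock A method for numerical integration.
\newblock {\em Math. Comp.}, 15:323--337, 1961.

\bibitem{K24}
D.~Krieg.
\newblock Tractability of sampling recovery on unweighted function classes.
\newblock {\em Proc. Amer. Math. Soc. Ser. B}, 11:115--125, 2024.

\bibitem{KKNU19}
P.~Kritzer, F.~Y. Kuo, D.~Nuyens, and M.~Ullrich.
\newblock Lattice rules with random $n$ achieve nearly the optimal $\mathcal O(n^{-\alpha-1/2})$ error independently of the dimension.
\newblock {\em J. Approx. Theory}, 240:96--113, 2019.

\bibitem{NW08}
E.~Novak and H.~Wo\'zniakowski.
\newblock {\em Tractability of Multivariate Problems. Vol.~1: Linear Information}.
\newblock European Mathematical Society, Z\"urich, 2008.

\bibitem{O98}
A.~B. Owen.
\newblock Latin supercube sampling for very high-dimensional simulations.
\newblock {\em ACM Trans. Model. Comput. Simul.}, 8(1):71--102, 1998.

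\bibitem{RS62}
J.~B. Rosser and L.~Schoenfeld.
\newblock Approximate formulas for some functions of prime numbers.
\newblock {\em Illinois J. Math.}, 6:64--94, 1962.

\bibitem{T17}
A.~Ta-Shma.
\newblock Explicit, almost optimal, epsilon-balanced codes.
\newblock In {\em Proc. 49th ACM Symposium on Theory of Computing}, pages 238--251, 2017.

\end{thebibliography}
\end{document}
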